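# Three-body probes of the neutral triple gauge coupling operators at muon colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nine of the eleven dimension-8 operators that generate neutral triple gauge couplings (nTGCs) in $\mu^+\mu^-\to Z\gamma$ reduce to five-point contact interactions. Their three-body cross sections therefore grow as $s^3$, while the $Z\gamma$ cross section grows as $v^2s^2$. We derive the signal, interference and irreducible background in closed form for $\mu^+\mu^-\to\gamma Zh$ and $\mu^+\mu^-\to Vjj$ ($V=W,Z$). We work at tree level and assume efficiencies of 25% and 40%, respectively. At 10–30 TeV, the expected constraints are tighter than those from $\gamma\nu\bar\nu$ by factors of 4–11 for seven Higgs-related operators and 13–17 for the pure gauge operators $\mathcal O_{G-}$ and $\widetilde{\mathcal O}_{G-}$. Beam polarization raises the latter factor to 27 at 30 TeV. We also prove a bound on the sensitivity of any analysis of on-shell $Z\gamma$ events. The $Vjj$ channel surpasses it at 14 TeV, and at 30 TeV it surpasses the bound for all diboson channels combined.

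## 1 Introduction

The LHC has found no particle beyond the Standard Model (SM), which suggests that new physics (NP) is heavy. Its effects can then be described by the SM effective field theory (SMEFT). In this framework the nTGCs first arise at dimension 8 [2,3], so they give access to that order of the expansion.

Studies of nTGCs at lepton colliders have centered on $Z\gamma$ and $ZZ$ production. Ellis, He and Xiao introduced the pure gauge operators and used the $Z$ decay angles to recover the interference with the SM, at energies up to 5 TeV [4,5]. The $ZZ$ channel was studied in Ref. [6], and muon colliders in Ref. [7]. To our knowledge, the strongest projections at 10–30 TeV are those of Xie and Yang [1]. They simulated $\mu^+\mu^-\to\gamma\nu\bar\nu$ for eleven operators, with cuts designed to select $Z\gamma$ events.

For nine of these operators, the $Z\gamma$ amplitude carries a factor of the Higgs vacuum expectation value $v$. Trading such a factor for an additional particle is a known way to gain a power of the energy [8]. Buttazzo et al. recently applied this idea to dimension-6 operators in triboson production at lepton colliders [9]. For nTGCs, the closest earlier result is Ref. [10], which found that off-shell $Z^*\to\nu\bar\nu$ enhances the effects of $\mathcal O_{G-}$ and $\widetilde{\mathcal O}_{G-}$ at hadron colliders. The use of equations of motion to turn bosonic operators into current interactions is also standard [3,4,11].

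In this work we apply these ideas to two final states that, as far as we know, have not been used for the nTGC operators. The process $\gamma Zh$ measures the same couplings as $Z\gamma$ with far less background. The process $Vjj$ at large dijet mass probes a four-fermion interaction contained in $\mathcal O_{G-}$ and $\widetilde{\mathcal O}_{G-}$. At 10 TeV its NP cross section is about 220 times that of $Z\gamma$. All our numbers come from analytic formulas, without event generation or detector simulation. The operators $\mathcal O_{G+}$ and $\widetilde{\mathcal O}_{G+}$ already have maximal energy growth in $Z\gamma$, and we do not improve their constraints.

Section 2 gives the reduction of the operators, the cross sections and the bound on two-body analyses. Section 3 gives the expected constraints for unpolarized and polarized beams, and Section 4 is a summary. The amplitudes and integrals are collected in the appendices.

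## 2 The Contribution of nTGCs to Three-Body Processes

### 2.1 The nTGC operators as contact interactions

We write $f=C/\Lambda^4$ and $\hat f=fs^2$. As in Ref. [1], one operator is present at a time and it is inserted once in the amplitude. In the conventions of that paper, the nine operators are

$$
\begin{aligned}
\mathcal O'_{\tilde XY}&=iH^\dagger\tilde X_{\mu\nu}(D_\rho Y^{\nu\rho})D^\mu H+\text{h.c.}, && XY=WW,\ BB,\ BW,\\
\mathcal O_{\tilde BW}&=iH^\dagger\tilde B_{\mu\nu}W^{\nu\rho}\{D_\rho,D^\mu\}H+\text{h.c.},\\
\mathcal O_{XY}&=iH^\dagger X_{\mu\nu}Y^{\mu\rho}\{D_\rho,D^\nu\}H+\text{h.c.}, && XY=BW,\ WW,\ BB,\\
g\,\mathcal O_{G-}&=\tilde B_{\mu\nu}W^{a\mu\rho}(D_\rho D_\lambda W^{a\nu\lambda}-D^\nu D^\lambda W^a_{\lambda\rho}),
\end{aligned}\tag{2.1}
$$

together with $\widetilde{\mathcal O}_{G-}$, which is $\mathcal O_{G-}$ with $\tilde B\to B$. Here $\tilde X_{\mu\nu}=\epsilon_{\mu\nu\alpha\beta}X^{\alpha\beta}\equiv2\,{}^*\!X_{\mu\nu}$, $W=W^aT^a$ and $D=\partial-igW^aT^a-ig'YB$. Operators with a dual field strength are CP conserving (CPC), and the others are CP violating (CPV).

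Define the currents

$$
K_\mu=iH^\dagger\overleftrightarrow D_\mu H,\qquad K^a_\mu=iH^\dagger T^a\overleftrightarrow D_\mu H,
$$

$$
j^a_\mu=\sum_\psi\bar\psi\gamma_\mu T^a\psi+K^a_\mu,\qquad j^Y_\mu=\sum_\psi Y\bar\psi\gamma_\mu\psi+\tfrac12K_\mu .
$$

Amplitudes with one insertion are unchanged if we use the SM equations of motion

$$
D_\rho W^{a\nu\rho}=g\,j^{a\nu},\qquad \partial_\rho B^{\nu\rho}=g'j^{Y\nu}.\tag{2.2}
$$

These reduce the primed operators directly.

For the other operators, the Leibniz rule gives

$$
iH^\dagger T^a\{D_\mu,D_\rho\}H+\text{h.c.}=D_\mu K^a_\rho+D_\rho K^a_\mu ,
$$

and the same holds without $T^a$. Each unprimed operator therefore has the form $\pm\Theta^{\mu\rho}D_\rho U_\mu$, with the minus sign only for $\mathcal O_{\tilde BW}$. Here

$$
\Theta^{\mu\rho}[X,Y]=X^{\mu}{}_{\nu}Y^{\rho\nu}+X^{\rho}{}_{\nu}Y^{\mu\nu}.
$$

The current $U$ is $K^a$ for $\mathcal O_{\tilde BW}$ and $\mathcal O_{BW}$, $K/4$ for $\mathcal O_{WW}$, $K$ for $\mathcal O_{BB}$, and $j^a$ for the pure gauge operators. The Bianchi identities give

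$$
\begin{aligned}
D_\rho\Theta^{\mu\rho}[X,Y]&=X^{\mu\nu}D^\rho Y_{\rho\nu}+Y^{\mu\nu}D^\rho X_{\rho\nu}+\tfrac12D^\mu(X\cdot Y),\\
D_\rho\Theta^{\mu\rho}[\tilde X,Y]&=\tilde X^{\mu\nu}D^\rho Y_{\rho\nu}-\tilde Y^{\mu\nu}D^\rho X_{\rho\nu}+\tfrac12D^\mu(\tilde X\cdot Y).
\end{aligned}\tag{2.3}
$$

The second line also uses the identity $\tilde X^{\mu\nu}Y^\rho{}_\nu+\tilde Y^{\mu\nu}X^\rho{}_\nu=\frac12g^{\mu\rho}\tilde X\cdot Y$, applied with $X\to D_\rho X$.

We now integrate by parts and use Eq. (2.2). The last term in each line of Eq. (2.3) produces $D\cdot U$. This vanishes for $j^a$. For the Higgs currents it is proportional to Yukawa couplings, of which only the negligible muon coupling enters our processes. Writing $X(u,w)=X_{\mu\nu}u^\mu w^\nu$ and noting that $B(j^a,j^a)=\tilde B(j^a,j^a)=0$, we obtain Table 1.

| Operator | Contact form | $k_L$ | $k_R$ | $k$ |
|---|---|---|---|---|
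| $\mathcal O'_{\tilde WW}$ | $\frac g4\tilde W^a(K,j^a)+\dots$ | $s_Wc_W/2$ | $0$ | 0.210 |
| $\mathcal O'_{\tilde BB}$ | $g'\tilde B(K,j^Y)$ | $2s_Wc_W$ | $4s_Wc_W$ | 1.882 |
| $\mathcal O_{\tilde BW}$ | $-g\tilde B(K^a,j^a)+g'\tilde W^a(K^a,j^Y)$ | $1-2s_W^2$ | $-2s_W^2$ | 0.709 |
| $\mathcal O'_{\tilde BW}$ | $g\tilde B(K^a,j^a)$ | $-c_W^2$ | $0$ | 0.770 |
| $\mathcal O_{G-}$ | $-g'\tilde W^a(j^a,j^Y)$ | $2s_W^2$ | $2s_W^2$ | 0.651 |
| $\mathcal O_{BW}$ | $gB(K^a,j^a)+g'W^a(K^a,j^Y)$ | $-1/2$ | $-s_W^2$ | 0.550 |
| $\mathcal O_{WW}$ | $\frac g2W^a(K,j^a)$ | $s_Wc_W/2$ | $0$ | 0.210 |
| $\mathcal O_{BB}$ | $2g'B(K,j^Y)$ | $2s_Wc_W$ | $4s_Wc_W$ | 1.882 |
| $\widetilde{\mathcal O}_{G-}$ | $g'W^a(j^a,j^Y)$ | $-s_W^2$ | $-s_W^2$ | 0.325 |

**Table 1.** Contact forms and the couplings of Eq. (2.4), with $k^2=k_L^2+k_R^2$ and $s_W^2=0.23$. The dots stand for an $\epsilon^{abc}$ term with two charged factors, which does not enter $Z\gamma$ or $\gamma Zh$ at tree level.

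In unitary gauge, $K_\mu=-2K^3_\mu=-M_Zv\,Z_\mu(1+h/v)^2$. With $J_{L,R}$ the chiral muon currents, all nine operators contain

$$
\mathcal L\supset fM_Z^2\Big(1+\frac hv\Big)^2\,{}^*\!F_{\mu\nu}Z^\mu\,(k_LJ_L^\nu+k_RJ_R^\nu),\tag{2.4}
$$

with ${}^*\!F\to F$ in the CPV case. This vertex reproduces the magnitudes of the $Z\gamma$ helicity amplitudes of Ref. [1], so our normalization of $f$ is the same as theirs.

### 2.2 Comparison of the three-body processes with $Z\gamma$ production

**The process $Z\gamma$.** Consider a neutral vector boson with squared mass $xs$, SM coupling $g_V$ and contact coupling $\kappa\,{}^*\!F(V,J_i)$. Let $c=\cos\theta$, and let $\chi_L=1$, $\chi_R=-1$. The amplitudes in Appendix A.1 give, for muon chirality $i$,

$$
\begin{aligned}
\frac{d\sigma_i}{dc}=\frac{1-x}{32\pi s}\Big\{&\frac{8e^2g_V^2}{(1-x)^2}\Big[(1+x^2)\frac{1+c^2}{1-c^2}+2x\Big]+4\chi_i\,e\,g_V\kappa s(1+x)\\
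&+\frac{\kappa^2s^2(1-x)^2}{4x}\big[1+c^2+2x(1-c^2)\big]\Big\}.
\end{aligned}\tag{2.5}
$$

The interference term is absent for CPV operators. Its overall sign depends on the convention for $\epsilon_{\mu\nu\alpha\beta}$, which we choose to match Refs. [1,4]. Its integral agrees with Eq. (3.11) of Ref. [4]. The analytic interference formulas of Ref. [1] have the same signs but are twice as large.

For the $Z$ boson, $\kappa=fk_iM_Z^2$ and $g_V=g_Zg_i$, where $g_Z=2M_Z/v$, $g_L=s_W^2-\frac12$ and $g_R=s_W^2$. At $s\gg M_Z^2$, the unpolarized pure NP cross section is

$$
\sigma^{\rm NP}_{Z\gamma}=\frac{f^2k^2M_Z^2s^2}{192\pi}.\tag{2.6}
$$

**The process $\gamma Zh$.** Let $q^2=xs$ be the squared mass of the $Zh$ pair. In the SM, the photon is emitted from the muon line and the pair comes from a virtual $Z$.

In the NP amplitude, the pair is created by $Z^\mu(1+h/v)^2$, either directly or through a virtual $Z$. The field equation $M_Z^2(1+h/v)^2Z^\nu=-\partial_\mu Z^{\mu\nu}$ shows that these two diagrams add up to $q^2/M_Z^2$ times the virtual $Z$ field, projected transverse to $q$. Equation (2.5) therefore applies with

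$$
\kappa=fk_i\,q^2 .\tag{2.7}
$$

This replacement of $M_Z^2$ by $q^2$ is the origin of the enhancement.

Integrating the $Z^*Zh$ vertex $2M_Z^2/v$ over the phase space of the pair gives the weight

$$
\frac{\sqrt{q^2}\,\Gamma(Z^*\to Zh)}{\pi(q^2-M_Z^2)^2}\,dq^2=\frac{g_Z^2R}{192\pi^2}\frac{dx}{x},\qquad R=\frac{r\,(r^2+12M_Z^2/q^2)}{(1-M_Z^2/q^2)^2},
$$

where $r^2=[1-(M_Z+m_h)^2/q^2][1-(M_Z-m_h)^2/q^2]$. For the pair masses above 2 TeV used below, $1<R<1.012$, and we set $R=1$. With $\Delta=k_Lg_L-k_Rg_R$ for CPC operators and $\Delta=0$ for CPV operators, the unpolarized result is

$$
\begin{aligned}
\frac{d\sigma_{\gamma Zh}}{dx\,dc}=\frac{g_Z^2}{3072\pi^3s}\Big\{&\frac{e^2g_Z^2(g_L^2+g_R^2)}{x(1-x)}\Big[(1+x^2)\frac{1+c^2}{1-c^2}+2x\Big]+\frac{eg_Z\Delta}{2}\hat f\,(1-x^2)\\
&+\frac{k^2\hat f^2}{32}(1-x)^3\big[1+c^2+2x(1-c^2)\big]\Big\}.
\end{aligned}\tag{2.8}
$$

**The process $Vjj$.** In $\mathcal O_{G-}$ and $\widetilde{\mathcal O}_{G-}$, both currents contain fermions. This gives vertices $f\lambda\,{}^*V(J_q,J_i)$ that couple a $W$ or $Z$ to a quark current and a muon current, with no factor of $v$. We use the variables

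$$
x=\frac{m_{jj}^2}{s},\qquad c=\cos\theta_V,\qquad z=\frac{m^2_{Vj_1}-m^2_{Vj_2}}{s-m_{jj}^2}.
$$

When all invariants are large compared with $M_Z^2$, the SM amplitude is fixed by two emission coefficients $\xi$ and $\zeta$, defined in Appendix A.2. We sum over chiralities, colors, $W$ charges and all flavors except the top quark, and write

$$
\sum\xi^2=S_{\xi\xi}+S_Wc^2,\qquad \sum\zeta^2=S_{\zeta\zeta}+S_Wz^2,\qquad \sum\xi\zeta=S_{\xi\zeta}+S_Wcz .
$$

Likewise $S_{\lambda\xi}=\sum\lambda\xi$, $S_{\lambda\zeta}=\sum\lambda\zeta$ and $S_{\lambda\lambda}=\sum\lambda^2$. Up to terms odd in $z$, Appendix A.2 gives for $\mathcal O_{G-}$

$$
\begin{aligned}
4096\pi^3s\,\frac{d\sigma_{Vjj}}{dx\,dc\,dz}={}&\frac{4E}{x(1-x)}\Big[\frac{\sum\xi^2}{1-c^2}+\frac{x\sum\zeta^2}{1-z^2}\Big]-\frac{16(1+x)(1+cz)}{1-x}\sum\xi\zeta\\
&+2\hat f(1-x)\Big\{S_{\lambda\zeta}\big[1+c^2+2x(1-c^2)\big]-S_{\lambda\xi}\big[2(1-z^2)+x(1+z^2)\big]\Big\}\\
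&+\tfrac14\hat f^2S_{\lambda\lambda}(1-x)^3\big[(1+c^2)(1-z^2)+x(1-c^2)(1+z^2)\big],
\end{aligned}\tag{2.9}
$$

where

$$
E=(1+x^2)(1+c^2)(1+z^2)+4x(1-c^2)(1-z^2).
$$

For $\widetilde{\mathcal O}_{G-}$, the linear term vanishes and the quadratic term is divided by four.

**Comparison.** The last line of Eq. (2.9) integrates to $f^2s^3S_{\lambda\lambda}/(15360\pi^3)$, with $S_{\lambda\lambda}=g'^2(30+70c_W^2/3)$. Integrating Eq. (2.8) as well and dividing by Eq. (2.6), we find

$$
\frac{\sigma^{\rm NP}_{\gamma Zh}}{\sigma^{\rm NP}_{Z\gamma}}=\frac{s}{160\pi^2v^2}=\Big(\frac{\sqrt s}{9.8\ \rm TeV}\Big)^2,\qquad
\frac{\sigma^{\rm NP}_{Vjj}}{\sigma^{\rm NP}_{Z\gamma}}=\frac{90+70c_W^2}{3s_W^2}\,\frac{s}{160\pi^2v^2}=\Big(\frac{\sqrt s}{0.68\ \rm TeV}\Big)^2.\tag{2.10}
$$

The first ratio holds for all nine operators, and the second for the two pure gauge operators.

The simulation of Ref. [1] offers an independent check of the four-fermion term. For $\mathcal O_{G-}$ at 30 TeV, its fitted quadratic coefficient after cuts is $8823\ {\rm pb\,TeV^8}$. The whole resonant contribution, $\sigma^{\rm NP}_{Z\gamma}\,{\rm Br}(Z\to\nu\bar\nu)/f^2$, is only 368 in these units.

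The contact vertex for $\gamma\nu\bar\nu$ has $\lambda=g's_W$ for both muon chiralities and all three flavors. Below their recoil mass cut of 5.5 TeV, it adds $1.1\times10^4$. Their photon $p_T$ cut keeps about three quarters of this, which accounts for the size of the fitted value. The recoil mass cut discards 89% of the contact signal.

### 2.3 A bound on two-body analyses

For expected counts $N_j(f)$ in bins $j$, we define the significance by

$$
\mathcal S^2=\sum_j\frac{[N_j(f)-N_j(0)]^2}{\max\{N_j(f),N_j(0)\}}.\tag{2.11}
$$

For small relative deviations this is the usual $\chi^2$. For one bin with an excess, it gives $\mathcal S=N_s/\sqrt{N_s+N_{\rm bg}}$. This never exceeds the significance used for the limits of Ref. [1], whose square is $2\int_0^{N_s}\ln(1+t/N_{\rm bg})\,dt$, because $\ln(1+t/N_{\rm bg})\ge t/(N_s+N_{\rm bg})$ on that range.

Let $\mathcal L$ be the integrated luminosity. Then every analysis of on-shell $Z\gamma$ events with unpolarized beams obeys

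$$
\mathcal S\le\frac{2|f|}{f_0},\qquad f_0=\Big(\frac{192\pi}{k^2M_Z^2s^2\mathcal L}\Big)^{1/2}.\tag{2.12}
$$

No such analysis can exclude $|f|<f_0$ at $\mathcal S=2$, whichever decay modes, angles or classifiers it uses.

The proof is the standard argument behind the quantum Cramér–Rao bound [12]. Write the production amplitude as $A+fB$, a vector in the space of spins and angles, normalized so that $f^2\|B\|^2=\sigma^{\rm NP}_{Z\gamma}$. The decay, detector response and binning act as positive operators $\Pi_j$ with $\sum_j\Pi_j\le1$. Thus

$$
N_j(f)=\mathcal L\,\|\Pi_j^{1/2}(A+fB)\|^2 .
$$

The triangle inequality then gives

$$
\mathcal S^2\le4\sum_j\Big(\sqrt{N_j(f)}-\sqrt{N_j(0)}\Big)^2\le4\mathcal Lf^2\sum_j\|\Pi_j^{1/2}B\|^2\le4\mathcal L\,\sigma^{\rm NP}_{Z\gamma},
$$

which is Eq. (2.12). Additional backgrounds that do not depend on $f$ only lower $\mathcal S$.

For the two pure gauge operators, we can include all diboson channels at leading power in $s$. The longitudinal boson comes from the Higgs part of one current, and the transverse boson comes from $W^a_{\mu\nu}$.

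- For $a=3$, the muon couples through its charge. This gives weight $1+1=2$, shared between $Z\gamma$ and $ZZ$ in the ratio $s_W^2:c_W^2$.
- For $a=1,2$, it couples through its hypercharge. This gives weight $2(\frac14+1)=\frac52$ for $W^+W^-$.

The total is $9/(4s_W^2)=9.8$ times $\sigma^{\rm NP}_{Z\gamma}$. The bound for $Z\gamma$, $ZZ$ and $W^+W^-$ together is therefore $0.32f_0$.

### 2.4 Partial wave unitarity

The muon current enters each contact vertex without derivatives, so only the $J=1$ wave contributes. Unitarity then limits the polarized inelastic cross section to $12\pi/s$. At the coefficients found in Section 3, the NP cross sections of our two processes are below $10^{-5}$ of this limit. The coefficients also satisfy the two-body unitarity bounds of Ref. [1], since they are smaller than the sensitivities obtained there.

## 3 Numerical Results

We use $M_Z=91.19$ GeV, $v=246.2$ GeV and $s_W^2=0.23$. The luminosities are the "conservative" ones of Ref. [1]: $1\ {\rm ab^{-1}}$ at 3 TeV and $10\ {\rm ab^{-1}}$ at 10, 14 and 30 TeV.

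### 3.1 The unpolarized case

The three final objects must reconstruct the collision energy, which removes vector boson fusion. We count events in one region for each process:

$$
\begin{aligned}
\gamma Zh:&\quad 0.04<x<0.5,\quad |c|<0.9,\\
Vjj:&\quad 0.04<x<0.5,\quad |c|<0.8,\quad |z|<0.8 .
\end{aligned}\tag{3.1}
$$

In the $Vjj$ region, every invariant that appears in a propagator exceeds $0.04s$ in magnitude. The expansion parameter $M_Z^2/(0.04s)$ is 2% at 3 TeV and 0.2% at 10 TeV. Neither $W/Z$ separation nor jet charge information is needed.

For $\gamma Zh$ we assume a total efficiency $\epsilon=0.25$, including branching ratios. This is close to the 26% adopted for $Zh$ in Ref. [13]. For $Vjj$ we assume $\epsilon=0.4$, which corresponds to a hadronic $V$ decay and about 60% for tagging and acceptance.

With the integrals of Appendix B, the expected numbers of events are

$$
\begin{aligned}
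N_{\gamma Zh}&=\epsilon\mathcal L\,\frac{2243\ {\rm ab\,TeV^2}}{s}\,\big[0.1082+0.08695\,\Delta\hat f+0.01733\,k^2\hat f^2\big],\\
N_{Vjj}&=\epsilon\mathcal L\,\frac{12264\ {\rm ab\,TeV^2}}{s}\,\big[1.209-0.1846\,\hat f+0.2188\,\hat f^2\big].
\end{aligned}\tag{3.2}
$$

For $\widetilde{\mathcal O}_{G-}$, the second bracket is $1.209+0.05469\hat f^2$. The SM gives 6.1, 3.1 and 0.67 $\gamma Zh$ events at 10, 14 and 30 TeV. It gives 659, 593, 303 and 66 $Vjj$ events at 3, 10, 14 and 30 TeV.

The condition $\mathcal S=2$ requires an excess of

$$
N_s=2+2\sqrt{1+N_{\rm bg}} .
$$

Solving this quadratic equation for $f$ gives Table 2. All values outside the quoted intervals have $\mathcal S>2$.

| Operator | Process | 3 TeV ($10^{-2}$) | 10 TeV ($10^{-4}$) | 14 TeV ($10^{-5}$) | 30 TeV ($10^{-6}$) |
|---|---|---|---|---|---|
| $\mathcal O'_{\tilde WW}$ | $\gamma Zh$ | – | [−10.2, 16.7] (4.6) | [−35.6, 52.4] (5.5) | [−34.5, 42.4] (10) |
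| $\mathcal O'_{\tilde BB}$ | $\gamma Zh$ | – | [−1.09, 1.96] (4.1) | [−3.83, 6.09] (5.6) | [−3.77, 4.85] (10) |
| $\mathcal O_{\tilde BW}$ | $\gamma Zh$ | – | [−3.67, 4.07] (4.1) | [−12.3, 13.3] (5.5) | [−11.1, 11.6] (10) |
| $\mathcal O'_{\tilde BW}$ | $\gamma Zh$ | – | [−4.55, 2.79] (4.5) | [−14.3, 9.74] (5.6) | [−11.6, 9.42] (11) |
| $\mathcal O_{BW}$ | $\gamma Zh$ | – | ±4.99 (4.6) | ±16.5 (5.7) | ±14.6 (9.1) |
| $\mathcal O_{WW}$ | $\gamma Zh$ | – | ±13.0 (4.5) | ±43.2 (5.6) | ±38.2 (9.1) |
| $\mathcal O_{BB}$ | $\gamma Zh$ | – | ±1.46 (4.5) | ±4.83 (5.7) | ±4.28 (9.1) |
| $\mathcal O_{G-}$ | $Vjj$ | [−0.456, 1.50] (5.8) | [−0.385, 1.23] (15) | [−1.30, 3.50] (17) | [−1.10, 2.14] (13) |
| $\widetilde{\mathcal O}_{G-}$ | $Vjj$ | ±1.65 (7.1) | ±1.38 (16) | ±4.27 (16) | ±3.06 (13) |

**Table 2.** Expected constraints on $C/\Lambda^4$ in ${\rm TeV^{-4}}$ at $\mathcal S=2$, to be multiplied by the factor at the head of each column. The number in parentheses is the width of the $2\sigma$ interval of Ref. [1] divided by ours.

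For the usual scaling $\mathcal L\propto s$, Eq. (3.2) gives limits on $f$ that fall as $s^{-2}$. The bound $f_0$ falls only as $s^{-3/2}$. Table 3 compares the two at the luminosities used here.

| Half-width divided by $f_0$ | 3 TeV | 10 TeV | 14 TeV | 30 TeV |
|---|---|---|---|---|
| $Vjj$, $\widetilde{\mathcal O}_{G-}$ | 3.5 | 1.04 | 0.63 | 0.21 |
| $Vjj$, $\mathcal O_{G-}$ | 4.2 | 1.22 | 0.71 | 0.22 |
| $\gamma Zh$, CPV, $\epsilon=0.25$ | – | 6.4 | 4.1 | 1.7 |
| $\gamma Zh$, CPV, $\epsilon=1$ | – | 4.1 | 2.6 | 0.95 |

**Table 3.** Expected constraints in units of the bound (2.12). Entries below 1 cannot be reached with on-shell $Z\gamma$ events, even with a perfect detector.

At 30 TeV, both $Vjj$ intervals lie entirely inside $\pm0.32f_0$, the bound for all diboson channels.

We can also compare with the angular analysis of Ref. [5]. Its Table 2 gives the unpolarized limits $|h_1^\gamma|<8.6\times10^{-7}$ and $|h_1^Z|<6.2\times10^{-7}$ at 5 TeV with $5\ {\rm ab^{-1}}$. For $\widetilde{\mathcal O}_{G-}$, the form factor is $h_1^\gamma=fv^2M_Z^2/(4c_W^2)$ [10]. At the same energy and luminosity, Eq. (3.2) gives

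$$
|h_1^\gamma|<3.0\times10^{-7},
$$

which is tighter by a factor of 2.9. At 3 TeV we find $1.8\times10^{-6}$ against their $2.4\times10^{-6}$. This smaller margin may not survive the multivariate refinement also discussed in that paper.

The two limits of Ref. [5] correspond to about $7f_0$ for $h_1^\gamma$ and $3f_0$ for $h_1^Z$, and they scale with energy as $f_0$ does. If they are extrapolated to higher energies, $Vjj$ is ahead for $\widetilde{\mathcal O}_{G-}$ by factors of about 7, 11 and 34 at 10, 14 and 30 TeV. For the Higgs-related operators, $\gamma Zh$ with $\epsilon=0.25$ is comparable to this extrapolation at 10 and 14 TeV, and ahead of it at 30 TeV.

These projections have four limitations.

1. **Detector effects.** The efficiencies are assumed, and reducible backgrounds from mistagged jets are not computed. By Eq. (3.2), doubling the background widens an interval by at most $2^{1/4}$. Halving the signal efficiency at fixed background widens it by at most $\sqrt2$. With both changes, every gain in Table 2 remains above 2.4, and the $Vjj$ gains at 10–30 TeV remain above 7.
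2. **Higher orders.** As in Ref. [1], we omit electroweak radiative corrections and systematic errors.
3. **Other operators.** Dimension-6 operators are set to zero. The $Vjj$ limits rely on the four-fermion part of the pure gauge operators, which has an independent coefficient in a general SMEFT fit.
4. **Validity of the expansion.** For $|C|=1$, Table 2 corresponds to $\Lambda/\sqrt s=0.8$–$1.3$ for the pure gauge operators and $0.4$–$1.0$ for the others. A clear separation of scales still requires $|C|>1$, though by a smaller factor than in Ref. [1].

### 3.2 The polarized case

We take the fully polarized $(-+)$ configuration of Ref. [1], in which the $\mu^-$ is right-handed. The cross sections are four times the right-handed parts of Eqs. (2.8) and (2.9). The brackets in Eq. (3.2) become

$$
\begin{aligned}
\gamma Zh:&\quad 0.1820-0.0800\,k_R\hat f+0.0693\,k_R^2\hat f^2,\\
Vjj:&\quad 0.2475-0.2283\,\hat f+0.6485\,\hat f^2,
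\end{aligned}\tag{3.3}
$$

with the same changes as before for CPV operators.

This polarization helps most in $Vjj$. It removes the SM $SU(2)_L$ exchange, while the signal couples to the larger hypercharge of the right-handed muon. The background falls by a factor of five and the quadratic signal triples. The results are given in Table 4.

| Operator | 3 TeV ($10^{-2}$) | 30 TeV ($10^{-6}$) |
|---|---|---|
| $\mathcal O'_{\tilde BB}$ | – | [−2.09, 2.93] (11) |
| $\mathcal O_{\tilde BW}$ | – | [−10.7, 7.64] (10) |
| $\mathcal O_{BW}$ | – | ±18.1 (5.7) |
| $\mathcal O_{BB}$ | – | ±2.48 (11) |
| $\mathcal O_{G-}$ | [−0.178, 0.613] (12) | [−0.462, 0.897] (27) |
| $\widetilde{\mathcal O}_{G-}$ | ±0.661 (14) | ±1.29 (27) |

**Table 4.** As Table 2, for the $(-+)$ polarization. The gains are relative to the polarized results of Ref. [1].

## 4 Summary

Nine of the nTGC operators are products of one field strength and two currents, so their fastest energy growth appears in three-body final states. We obtained the tree-level cross sections for $\gamma Zh$ and $Vjj$ analytically, including the SM background and the interference.

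With the stated efficiencies, one counting region per process improves the projections of Ref. [1] for all nine operators at 10–30 TeV. The gains are 4–11 for the Higgs-related operators and 13–17 for $\mathcal O_{G-}$ and $\widetilde{\mathcal O}_{G-}$. For the latter pair, the intervals at 14 TeV are narrower than any on-shell $Z\gamma$ analysis can give. At 30 TeV they are narrower than any combination of diboson analyses can give. The constraints on $\mathcal O_{G+}$ and $\widetilde{\mathcal O}_{G+}$ are unchanged. A detector-level study is needed to establish the efficiencies and the reducible backgrounds.

## A Helicity amplitudes

### A.1 $\mu^+\mu^-\to V\gamma$

The SM amplitudes are given in Eq. (2.16) of Ref. [5]. For a photon of momentum $p$, the contact amplitude is $\kappa[(p\cdot\varepsilon_V)(\varepsilon_\gamma\cdot J)-(p\cdot J)(\varepsilon_\gamma\cdot\varepsilon_V)]$ up to a phase. For one photon helicity, the magnitudes are as follows.

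| Helicity of $V$ | SM | NP |
|---|---|---|
| opposite to the photon | $\dfrac{2eg_V(1+c)}{(1-x)\sin\theta}$ | $0$ |
| zero | $\dfrac{2eg_V\sqrt{2x}}{1-x}$ | $\dfrac{\kappa s(1-x)(1+c)}{2\sqrt{2x}}$ |
| equal to the photon | $\dfrac{2eg_V\,x(1-c)}{(1-x)\sin\theta}$ | $\dfrac{\kappa s(1-x)\sin\theta}{2}$ |

The other photon helicity follows from $c\to-c$. The two columns add with relative sign $\chi_i$ for CPC operators and with a relative imaginary phase for CPV operators. Summing the squares gives Eq. (2.5).

### A.2 $\mu^+\mu^-\to Vq\bar q'$

We set $s=1$ and take all momenta outgoing. Legs 1 and 2 form the muon line, and legs 3 and 4 form the quark line. Legs 1 and 3 have negative helicity, and leg 5 is the boson. With a reference spinor $n$, define

$$
w_i=\frac{\langle in\rangle}{\langle i5\rangle\langle5n\rangle},\qquad\text{so that}\qquad w_i-w_j=\frac{\langle ij\rangle}{\langle i5\rangle\langle5j\rangle}.
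$$

The exact massless tree amplitude for two distinct fermion lines and one gauge boson is known [14]. For positive boson helicity, this amplitude $A^+$ and the contact amplitude $B^+$ are, up to constant phases,

$$
A^+=\frac{2\sqrt2\,\langle13\rangle^2}{\langle12\rangle\langle34\rangle}\sum_{i=1}^4w_i\,\mathbf T_i\,G,\qquad B^+=\sqrt2\,\hat f\lambda\,\langle13\rangle[52][45].\tag{A.1}
$$

Here $G=g^2T^b_{12}T^b_{34}+g'^2Y_\mu Y_q$ is the Born coupling. The matrix $\mathbf T_i$ is the coupling of the emitted boson to the outgoing leg $i$. The form of $B^+$ follows by choosing leg 1 as the polarization reference, which removes one of the two terms in the vertex. Negative boson helicity is obtained from $1\leftrightarrow2$, $3\leftrightarrow4$ and $\langle\,\rangle\leftrightarrow[\,]$.

**Kinematics.** Put $a=(1-c)/2$, $b=(1+z)/2$, $\bar a=1-a$ and $\bar b=1-b$. Then

$$
(s_{15},s_{25},s_{35},s_{45})=(1-x)(-a,-\bar a,\,b,\,\bar b).
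$$

Momentum conservation gives $\sum_is_{i5}w_i=0$. Charge conservation allows a common shift of the $w_i$. We may therefore write

$$
(w_1,w_2,w_3,w_4)=(\bar a\alpha,\,-a\alpha,\,\bar b\beta,\,-b\beta),\qquad |\alpha|^2=\frac1{(1-x)^2a\bar a},\qquad |\beta|^2=\frac x{(1-x)^2b\bar b}.
$$

The emission coefficients are defined by $\sum_iw_i\mathbf T_iG=\xi\alpha+\zeta\beta$. The angle $\phi=\arg(\alpha/\beta)$ is the azimuth of the quark pair about the boson axis. With $t=\sqrt{xa\bar ab\bar b}$ and $D_{ij}=|s_{ij}|$,

$$
D_{13}=\bar ab+xa\bar b-2t\cos\phi,\qquad D_{24}=a\bar b+x\bar ab-2t\cos\phi,\qquad \frac\alpha\beta=\frac{b\bar b}{t}e^{i\phi}.
$$

**Squared amplitudes.** The definition of $w_i$ gives

$$
\frac{\langle13\rangle\langle52\rangle\langle45\rangle}{\langle12\rangle\langle34\rangle}=\frac{w_1-w_3}{\alpha\beta}.
$$

Summing over the boson helicity, we find

$$
\begin{aligned}
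|A|^2&=\frac8x\,(D_{13}^2+D_{24}^2)\,|\xi\alpha+\zeta\beta|^2,\\
2\,{\rm Re}\,AB^*&=8\hat f\lambda\,{\rm Re}\Big\{\big[D_{13}(\bar a\alpha-\bar b\beta)+D_{24}(a\alpha-b\beta)\big]\frac{\xi\alpha+\zeta\beta}{\alpha\beta}\Big\},\\
|B|^2&=2\hat f^2\lambda^2(1-x)^2\,(D_{13}\,\bar a\bar b+D_{24}\,ab).
\end{aligned}\tag{A.2}
$$

The signs of the two helicity terms in the interference are constants, independent of $\xi$ and $\zeta$. They are fixed by photon emission from the muon line alone, for which $\zeta=0$ and $\xi=-\chi_ieG$. That case must reduce to Eq. (2.5) with $g_V=G/q^2$ and $\kappa=\lambda$, weighted by $q^2dq^2/(24\pi^2)$. This comparison also confirms the normalization of all three lines of Eq. (A.2). For the CPV operator, an extra factor of $i$ makes the interference odd in $\phi$.

The required averages over $\phi$ are

$$
\overline{D_{13}^2+D_{24}^2}=\frac E8+\frac{(1+x^2)cz}2,\qquad \overline{(D_{13}^2+D_{24}^2)\cos\phi}=-t(1+x)(1+cz),
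$$

$$
\overline{2\,{\rm Re}\,AB^*}=8\hat f\lambda\Big\{\zeta\big[\bar a^2b+a^2\bar b+2xa\bar a\big]-\xi\big[2b\bar b+x(a\bar b^2+\bar ab^2)\big]\Big\},
$$

$$
\overline{|B|^2}=2\hat f^2\lambda^2(1-x)^2\big[(a^2+\bar a^2)b\bar b+xa\bar a(b^2+\bar b^2)\big].
$$

The flux, spin average and phase space supply the factor $(1-x)\,dx\,dc\,dz/(4096\pi^3s)$. This gives Eq. (2.9).

**Couplings for $Z$ emission.** With $g_\psi=T^3_\psi-Q_\psi s_W^2$ and $G=g^2T^3_\mu T^3_q+g'^2Y_\mu Y_q$,

$$
\xi=\chi_\mu g_Zg_\mu G,\qquad \zeta=\chi_qg_Zg_qG,\qquad \lambda=2e\,(T^3_q+T^3_\mu Q_q).
$$

Including color, there are six up-type and nine down-type quarks of each chirality.

**Couplings for $W$ emission.** There are six quark doublets. Let $u=g^3/(4\sqrt2)$ and $\delta=-s_W^2/(3c_W^2)$. For left-handed muons, $\lambda=g'/\sqrt2$ and the sum in Eq. (A.1) is

$$
\begin{aligned}
W^-u\bar d:&\quad u\,[w_3+w_4-2w_2+\delta(w_3-w_4)], &&(\xi,\zeta)=u\,(2a,\ \delta-z),\\
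W^+d\bar u:&\quad u\,[2w_1-w_3-w_4+\delta(w_3-w_4)], &&(\xi,\zeta)=u\,(2\bar a,\ \delta+z).
\end{aligned}
$$

For right-handed muons, $\lambda=\sqrt2g'$ and $(\xi,\zeta)=u\,(0,2\delta)$ for both charges.

## B Integrals over the signal regions

The integrals over $0.04<x<0.5$ are:

| $\frac{1+x^2}{x(1-x)}$ | $\frac1{1-x}$ | $\frac x{1-x}$ | $\frac{1+x^2}{1-x}$ | $1-x$ | $x(1-x)$ | $(1-x)^3$ | $x(1-x)^3$ |
|---|---|---|---|---|---|---|---|
| 3.3704 | 0.6523 | 0.1923 | 0.7205 | 0.3358 | 0.08255 | 0.19671 | 0.03989 |

The integrals of $1+c^2$, $1-c^2$ and $(1+c^2)/(1-c^2)$ are 1.9413, 1.2587 and 2.7944 for $|c|<0.8$. They are 2.286, 1.314 and 4.0889 for $|c|<0.9$.

Equation (2.8) then gives the first line of Eq. (3.2). Equation (2.9) gives $1024\pi^3s\,\sigma_{Vjj}=n_0+n_1\hat f+n_2\hat f^2$, where

$$
\begin{aligned}
n_0&=23.54\,S_{\xi\xi}+5.458\,S_{\zeta\zeta}-8.649\,S_{\xi\zeta}+7.833\,S_W,\\
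n_1&=0.6878\,S_{\lambda\zeta}-0.8045\,S_{\lambda\xi},\qquad n_2=0.03613\,S_{\lambda\lambda}.
\end{aligned}
$$

| Boson, muon chirality | $S_{\xi\xi}$ | $S_{\zeta\zeta}$ | $S_{\xi\zeta}$ | $S_W$ | $S_{\lambda\xi}$ | $S_{\lambda\zeta}$ | $S_{\lambda\lambda}$ | $n_0$ | $n_1$ | $n_2$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $W$, $L$ | 28.29 | 0.28 | −2.82 | 28.29 | 146.4 | −14.6 | 757 | 913.4 | −127.8 | 27.4 |
| $W$, $R$ | 0 | 1.12 | 0 | 0 | 0 | −58.3 | 3029 | 6.1 | −40.1 | 109.5 |
| $Z$, $L$ | 7.08 | 13.50 | 0.75 | 0 | 35.6 | 42.0 | 810 | 233.8 | 0.2 | 29.3 |
| $Z$, $R$ | 1.89 | 1.17 | −0.57 | 0 | −3.4 | −28.6 | 1458 | 55.8 | −17.0 | 52.7 |

**Table 5.** Coupling sums and integrated coefficients for $\mathcal O_{G-}$, in units of $10^{-3}$. The four rows add up to the $Vjj$ bracket of Eq. (3.2).
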